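\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\vr}{\varrho}
\newcommand{\ovr}{\overline{\varrho}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vU}{\vc{U}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vV}{\vc{V}}
\newcommand{\vw}{\vc{w}}
\newcommand{\Div}{\mathrm{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\tS}{\mathbb{S}}
\newcommand{\tI}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\newcommand{\intQ}[1]{\int_0^\tau\!\!\int_\Omega #1 \dx\dt}
\newcommand{\jump}[1]{\Big[ #1 \Big]_0^\tau}
\newcommand{\bProof}{\noindent\textbf{Proof.} }
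\newcommand{\eProof}{\hfill$\Box$\medskip}

\title{A chain rule proof of the relative energy inequality
for the compressible Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Feireisl, Jin, and Novotn\'y that every
finite energy weak solution of the compressible Navier-Stokes system satisfies the
relative energy inequality. We read the weak formulation as a chain rule for
functions that are affine in the density and the momentum. The remainder then
results from two differentiations, performed with the weak solution held fixed.
As an application, we recover weak-strong uniqueness on bounded and unbounded
domains by a single argument.
\end{abstract}

\section{Introduction}
\label{i}

A \emph{relative entropy} compares a weak solution of an evolution equation with a
more regular function. Its use in stability theory goes back to Dafermos \cite{Daf}
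and DiPerna \cite{DiP}. For viscous compressible fluids, Germain \cite{Ger} deduced
weak-strong uniqueness from such a quantity, assuming some integrability of the
density gradient. Feireisl, Novotn\'y, and Sun \cite{FNS} avoided this assumption by
constructing weak solutions that obey a relative energy inequality. Feireisl, Jin,
and Novotn\'y \cite{FJN} then proved that \emph{every} finite energy weak solution
obeys it. This last theorem is the subject of the present note.

The density $\vr$ and the velocity $\vu$ of a fluid in a domain $\Omega \subset \R^3$
solve the \emph{Navier-Stokes system}
\begin{gather}
\partial_t \vr + \Div(\vr\vu) = 0, \label{i1}\\
\partial_t(\vr\vu) + \Div(\vr\vu\otimes\vu) + \Grad p(\vr)
 = \Div \tS(\Grad\vu) + \vr\vc f, \label{i2}\\
\tS(\Grad\vu) = \mu\Big(\Grad\vu + \Grad^t\vu - \tfrac23 \Div\vu\,\tI\Big)
 + \eta\,\Div\vu\,\tI, \quad \mu>0,\ \eta\ge0, \label{i3}\\
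\vu|_{\partial\Omega}=0, \qquad
(\vr,\vu)\to(\ovr,0) \ \text{as } |x|\to\infty \text{ if $\Omega$ is unbounded},
\label{i4}
\end{gather}
where $\ovr\ge0$ is a constant. We write $G(\sigma|r) = G(\sigma) - G'(r)(\sigma-r) - G(r)$
for any function $G$ of the density, and we set
\[
H(\sigma) = \sigma\int_{\ovr}^\sigma \frac{p(z)}{z^2}\,\mathrm{d}z,
\qquad\text{so that}\quad \sigma H''(\sigma) = p'(\sigma).
\]
The \emph{relative energy} with respect to a pair of functions $r>0$, $\vU$ is
\begin{equation}\label{i5}
\mathcal E = \intO{\Big(\tfrac12\vr|\vu-\vU|^2 + H(\vr|r)\Big)},
\end{equation}
and the \emph{relative energy inequality} states that
\begin{equation}\label{i6}
\mathcal E(\tau) + \intQ{\big(\tS(\Grad\vu)-\tS(\Grad\vU)\big):\Grad(\vu-\vU)}
\le \mathcal E(0) + \int_0^\tau \mathcal R \dt
\end{equation}
for a.a.\ $\tau\in(0,T)$. Here $\mathcal E(0)$ is evaluated at the initial data, and
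\begin{equation}\label{i7}
\begin{split}
\mathcal R = \int_\Omega \Big( & \vr(\partial_t\vU + \vu\cdot\Grad\vU)\cdot(\vU-\vu)
 + \tS(\Grad\vU):\Grad(\vU-\vu) + \vr\vc f\cdot(\vu-\vU) \\
 & + (r-\vr)\partial_t H'(r) + \Grad H'(r)\cdot(r\vU-\vr\vu)
 - \Div\vU\,\big(p(\vr)-p(r)\big)\Big)\dx .
\end{split}
\end{equation}

The proof in \cite{FJN} tests \eqref{i2} with $\vU$, and tests \eqref{i1} with
$\frac12|\vU|^2$ and with $H'(r)-H'(\ovr)$. The results are added to the energy
inequality. The missing terms are supplied by the Legendre relation between $H$ and
$p$ and by an integral identity for $\partial_t p(r)$, and the sum is regrouped into
\eqref{i7}. The shortest version known to us merges the two tests of \eqref{i1}, see
Abbatiello, Feireisl, and Novotn\'y \cite[Section 5]{AFN}. Recent work follows the
same pattern, see Eiter, Ne\v casov\'a, and Oschmann \cite[Section 3]{ENO}.

Our aim is to obtain \eqref{i7} by differentiation instead. The weak forms of
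\eqref{i1} and \eqref{i2} are instances of one chain rule, valid for functions that
are affine in $(\vr,\vr\vu)$. The relative energy density differs from the energy
density by such a function. We apply the rule to this difference \emph{without
expanding it}, and the terms of \eqref{i7} come out already grouped. In particular,
neither the Legendre relation nor a balance for $p(r)$ is needed.

The ideas behind this are classical. That a relative entropy is an affine
modification of the entropy is the basis of \cite{Daf,DiP}; see Eiter and Lasarzik
\cite{EL} for a recent abstract treatment of conservation laws. Without viscosity and
forcing, our chain rule is the evolution law for affine functionals in the Hamiltonian
description of a fluid, see Morrison and Greene \cite{MG}. Giesselmann, Lattanzio, and
Tzavaras \cite{GLT} use a Hamiltonian structure to derive relative energy identities
for smooth solutions. Moreover, the test functions of \cite{FJN} are implicitly present
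in our argument, since \eqref{i5} determines them. The original proof is already
elementary, and what we remove is its algebra.

Section \ref{w} contains the definition of weak solutions and the theorem. The whole
proof is in Section \ref{p1}. Section \ref{p2} treats other boundary conditions and
rougher test functions, and Section \ref{a} deals with weak-strong uniqueness.

\section{Main results}
\label{w}

As in \cite{FJN}, the pressure satisfies
\begin{equation}\label{w1}
p\in C[0,\infty)\cap C^2(0,\infty),\quad p(0)=0,\quad p'>0 \text{ in } (0,\infty),\quad
\lim_{\sigma\to\infty}\frac{p'(\sigma)}{\sigma^{\gamma-1}}\in(0,\infty)
\end{equation}
for some $\gamma>3/2$. If $\ovr=0$, we also require the integral defining $H$ to
converge, and then $H'(0)=0$. In all cases $H$ is strictly convex and continuous on
$[0,\infty)$, with $H(0)=0$. For the force we assume
\begin{equation}\label{w2}
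\vc f\in L^1(0,T;X),\qquad X = L^2\cap L^m(\Omega),\qquad m=\frac{2\gamma}{\gamma-1}.
\end{equation}
This includes the class $L^\infty(0,T;L^1\cap L^\infty(\Omega))$ of
\cite[Theorem 2.1]{FJN}. Scalar and vector valued spaces are denoted by the same symbol.

\subsection{Finite energy weak solutions}

We write $[g]_0^\tau = g(\tau)-g(0)$, where $(\vr,\vu)$ is replaced by the initial data
$(\vr_0,\vu_0)$ at $t=0$. The initial energy is assumed finite. The space $D^{1,2}_0$ is
the completion of $C_c^\infty(\Omega)$ in the norm $\|\Grad\cdot\|_{L^2}$, and
$C^k_c([0,T]\times\overline\Omega)$ consists of the restrictions of functions in
$C^k_c(\R^4)$.

\begin{Definition}\label{D}
A pair $\vr$, $\vu$ is a \emph{finite energy weak solution} of
\eqref{i1}--\eqref{i4} if:
\begin{itemize}
\item $\vr\ge0$, $\vr-\ovr\in C_{\rm weak}([0,T];L^2+L^\gamma)$,
$\vr\vu\in C_{\rm weak}([0,T];L^2+L^{2\gamma/(\gamma+1)})$,
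$\vu\in L^2(0,T;D^{1,2}_0)$, and $p(\vr)\in L^1_{\rm loc}([0,T]\times\Omega)$;
\item for all $\tau\in[0,T]$ and $\varphi\in C_c^\infty([0,T]\times\overline\Omega)$,
\begin{equation}\label{w3}
\jump{\intO{\vr\varphi}} = \intQ{\big(\vr\partial_t\varphi+\vr\vu\cdot\Grad\varphi\big)};
\end{equation}
\item for all $\tau\in[0,T]$ and $\vc b\in C_c^\infty([0,T]\times\Omega)$,
\begin{equation}\label{w4}
\begin{split}
\jump{\intO{\vr\vu\cdot\vc b}} = \int_0^\tau\!\!\int_\Omega \Big(
 & \vr\vu\cdot\partial_t\vc b + \vr\vu\otimes\vu:\Grad\vc b \\
 & + \big(p(\vr)\tI-\tS(\Grad\vu)\big):\Grad\vc b + \vr\vc f\cdot\vc b\Big)\dx\dt;
\end{split}
\end{equation}
\item for a.a.\ $\tau\in(0,T)$,
\begin{equation}\label{w5}
\jump{\intO{\big(\tfrac12\vr|\vu|^2+H(\vr|\ovr)\big)}}
\le \intQ{\big(\vr\vc f\cdot\vu-\tS(\Grad\vu):\Grad\vu\big)}.
\end{equation}
\end{itemize}
\end{Definition}

\begin{Remark}\label{R1}
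This is Definition 2.1 of \cite{FJN}, with the upper limits of integration misprinted
as $T$ in its arXiv version read as $\tau$. Since $H(\vr|\ovr)\ge0$, inequality
\eqref{w5} gives $\vr|\vu|^2\in L^\infty(0,T;L^1)$. All coefficients in \eqref{w3} and
\eqref{w4} are thus integrable near the support of the test function. By mollification,
both identities hold with $C^1_c$ in place of $C_c^\infty$.
\end{Remark}

\subsection{The relative energy inequality}

The following statement contains \cite[Theorem 2.1]{FJN}.

\begin{Theorem}\label{T1}
Let $\Omega\subset\R^3$ be an arbitrary domain, let $\ovr\ge0$, and assume \eqref{w1},
\eqref{w2}. Then every finite energy weak solution satisfies \eqref{i6} for all
\[
\vU\in C^1_c([0,T]\times\Omega),\qquad
r-\ovr\in C^1_c([0,T]\times\overline\Omega),\qquad
r>0 \text{ in } [0,T]\times\overline\Omega .
\]
\end{Theorem}

\section{Proof of the main result}
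\label{p}

\subsection{Proof of Theorem \ref{T1}}
\label{p1}

Let $\sigma\ge0$ and $\vv\in\R^3$ be independent variables. A function
$F(t,x;\sigma,\vv)$ is always differentiated first, and evaluated at
$(\sigma,\vv)=(\vr,\vu)$ afterwards. Suppose that
\begin{equation}\label{aff}
F = \alpha+\sigma\varphi+\sigma\vv\cdot\vc b,\qquad
\alpha,\varphi\in C^1_c([0,T]\times\overline\Omega),\quad
\vc b\in C^1_c([0,T]\times\Omega).
\end{equation}
Then we have the \emph{chain rule}
\begin{equation}\label{chain}
\jump{\intO{F}} = \intQ{\Big(\partial_tF+\vr\vu\cdot\Grad\partial_\sigma F
 + \big(p(\vr)\tI-\tS(\Grad\vu)\big):\Grad\vc b+\vr\vc f\cdot\vc b\Big)}.
\end{equation}
Indeed, for the three summands of $F$ this is the fundamental theorem of calculus,
\eqref{w3}, and \eqref{w4}, respectively.

Take for $F$ the relative energy density minus the energy density,
\[
F = \Big(\tfrac12\sigma|\vv-\vU|^2+H(\sigma|r)\Big)
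  - \Big(\tfrac12\sigma|\vv|^2+H(\sigma|\ovr)\Big).
\]
The terms $\frac12\sigma|\vv|^2$ and $H(\sigma)$ cancel. Hence $F$ has the form
\eqref{aff} with $\vc b=-\vU$, because its coefficients are $C^1$ functions of $(r,\vU)$
and vanish wherever $(r,\vU)=(\ovr,0)$. The second bracket does not depend on $(t,x)$,
so
\begin{align*}
\partial_tF &= \vr\,\partial_t\vU\cdot(\vU-\vu)+(r-\vr)\,\partial_tH'(r),\\
\vr\vu\cdot\Grad\partial_\sigma F
 &= \vr(\vu\cdot\Grad\vU)\cdot(\vU-\vu)-\vr\vu\cdot\Grad H'(r).
\end{align*}
The sum of \eqref{chain} and \eqref{w5} is now \eqref{i6}, except that \eqref{i6}
carries the additional integrand $\tS(\Grad\vU):\Grad(\vU-\vu)$ on both sides, and
\[
r\vU\cdot\Grad H'(r)+p(r)\Div\vU = \Div\big(p(r)\vU\big)
\]
on the right. The latter integrates to zero, since $\vU$ has compact support in
$\Omega$. \eProof

\begin{Remark}
Only \eqref{w5} enters as an inequality. The gap between the two sides of \eqref{i6}
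therefore equals the gap in \eqref{w5}, and the exceptional set of times does not
depend on $r$, $\vU$.
\end{Remark}

\subsection{Possible extensions}
\label{p2}

Nothing below is needed for Theorem \ref{T1}.

\subsubsection{Slip with friction}

Let $\Omega$ be Lipschitz, and replace the no-slip condition by
$\vu\cdot\vc n=0$, $(\tS(\Grad\vu)\vc n+\beta\vu)_{\rm tan}=0$, with $\beta\ge0$. In the
weak formulation of \cite[Section 3.2.1]{FJN}, the pressure is locally integrable up to
the boundary, and $\vc b$ need only be tangent to $\partial\Omega$. The right-hand sides
of \eqref{w4} and \eqref{w5} gain the integrals of $-\beta\vu\cdot\vc b$ and
$-\beta|\vu|^2$ over $(0,\tau)\times\partial\Omega$. The proof above applies to test
fields with $\vU\cdot\vc n=0$, for which $\Div(p(r)\vU)$ still integrates to zero. It
yields \eqref{i6} with the additional term
\[
-\beta\int_0^\tau\!\!\int_{\partial\Omega}
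\big(|\vu-\vU|^2+\vU\cdot(\vu-\vU)\big)\,\mathrm{d}S\dt
\]
on the right.

\subsubsection{Test functions of Sobolev regularity}
\label{p22}

To insert a strong solution in \eqref{i6}, one needs a density argument. It is only
indicated in \cite{FJN}, so we write it out. The technique is standard; compare
\cite[Theorem 3.1]{ENO} for $C^1$ test functions in an exterior domain.

From now on, $\Omega$ is a bounded Lipschitz domain or an unbounded domain with
uniformly Lipschitz boundary, and $\ovr>0$. The last condition is no restriction if
$\Omega$ is bounded: mass is then conserved, so \eqref{w5} does not depend on $\ovr$.
We set
\begin{gather*}
s=\min\{\gamma,2\},\qquad \frac1s+\frac1q+\frac16=1,\\
Y=L^2\cap L^q,\qquad W=W^{1,2}\cap W^{1,q},\qquad Z=W^{1,2}_0\cap W^{1,\infty},
\end{gather*}
and write $\|\cdot\|_\ell$ for the norm of $L^\ell(\Omega)$. Note that $3\le q<6$ and
$2<m<6$.

\begin{Lemma}\label{L1}
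Let $I\subset(0,\infty)$ be compact. For $\sigma\ge0$, $r\in I$, and $h=H(\sigma|r)$,
\[
|p(\sigma|r)|\le ch,\qquad |\sigma-r|\le c\,(h^{1/2}+h^{1/s}),\qquad
\sigma^\gamma\le ch \ \text{ if } \sigma\ge2\max I,
\]
where $c$ depends only on $p$ and $I$.
\end{Lemma}

\bProof
Divide $H(\sigma|r)$ and $p(\sigma|r)$ by $(\sigma-r)^2(1+\sigma)^{\gamma-2}$. By
Taylor's formula, both quotients extend continuously to $[0,\infty)\times I$. By
\eqref{w1}, they have finite positive limits as $\sigma\to\infty$, uniformly in $r$. The
first is everywhere positive, because $H''>0$. So both are bounded, and the first is
bounded away from zero. This gives the first assertion. It also shows that $h$ is
comparable to $(\sigma-r)^2$ for $\sigma\le2\max I$ and to $\sigma^\gamma$ for
$\sigma\ge2\max I$, which gives the other two.
\eProof

\begin{Proposition}\label{P1}
Under these assumptions, $\mathcal E\in L^\infty(0,T)$ and \eqref{i6} holds whenever
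\begin{gather*}
0<\inf r\le\sup r<\infty,\qquad r-\ovr\in W^{1,1}(0,T;Y)\cap L^2(0,T;W),\\
\vU\in L^2(0,T;Z),\qquad \partial_t\vU=\vc A+\vc B,\quad
\vc A\in L^1(0,T;X),\quad \vc B\in L^2(0,T;Y).
\end{gather*}
\end{Proposition}

\bProof
\begin{enumerate}
\item \emph{Bounds on the weak solution.} By \eqref{w5} and Lemma \ref{L1}, the
following hold uniformly for a.a.\ $t$ and for $t=0$. The function $\sqrt\vr\,\vu$ is
bounded in $L^2$, the function $\vr 1_{\{\vr\ge2\ovr\}}$ in $L^s\cap L^\gamma$, the
function $\vr-\ovr$ in $L^2+L^s$, and $p(\vr)-p(\ovr)$ in $L^1+L^2$. H\"older's
inequality gives
\begin{equation}\label{hol}
\begin{gathered}
\|\sqrt\vr\,\vV\|_2\le c\|\vV\|_X,\qquad \|(\vr-\ovr)\vV\|_1\le c\|\vV\|_Y,\\
\|\vr\vV\cdot\vc z\|_1\le c\|\vV\|_Y\big(\|\sqrt\vr\,\vc z\|_2+\|\vc z\|_6\big).
\end{gathered}
\end{equation}

\item \emph{Smoothing in $x$.} Let $\zeta_n=\zeta(\cdot/n)$, where
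$\zeta\in C_c^\infty(\{|x|<2\})$, $0\le\zeta\le1$, and $\zeta=1$ for $|x|\le1$. Let
$d=\mathrm{dist}(\cdot,\R^3\setminus\Omega)$. Choose $\delta_n\downarrow0$ so that the
set $\{0<d<2\delta_n,\ |x|<2n\}$ has measure at most $1/n$. With a standard mollifier
$\omega_n$ of radius $\delta_n/2$, put
\[
\chi_n=\zeta_n\min\{1,(d/\delta_n-1)^+\},\qquad
J_n\vV=\omega_n*(\chi_n\vV)\in C_c^\infty(\Omega).
\]
The operators $J_n$ are contractions on every $L^\ell$, and tend strongly to the
identity for $\ell<\infty$. If $\vV\in Z$, its extension by zero is Lipschitz, so
$|\vV|\le d\,\|\Grad\vV\|_\infty$. Thus $\vV\otimes\Grad\chi_n$ is bounded by
$c\|\vV\|_Z$ in $L^\infty$ and by $cn^{-1/2}\|\vV\|_Z$ in $L^2$. Consequently,
\begin{equation}\label{J}
\|J_n\vV\|_Z\le c\|\vV\|_Z,\qquad
\Grad J_n\vV\to\Grad\vV \ \text{ in $L^2$ and a.e.\ in $\Omega$}.
\end{equation}
By Stein's theorem \cite[Chapter VI, Theorem 5]{St}, our domains admit one linear
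extension operator $E$ that is bounded from $W^{k,\ell}(\Omega)$ to $W^{k,\ell}(\R^3)$
for all $k\ge0$ and $1\le\ell\le\infty$. The operators
$K_n\phi=\omega_n*(\zeta_nE\phi)$ are therefore uniformly bounded on $Y$ and on $W$, and
tend strongly to the identity there.

\item \emph{The norm $\|\vU(t)\|_X$ is bounded on $[0,T]$.} We have
$\vU\in W^{1,1}(0,T;L^2)$. If $m\le3$, then $Y\subset X$ and
$\vU\in W^{1,1}(0,T;X)$. If $3<m<6$, set $\vU_n=J_n\vU$ and $y=1+\|\vU_n\|_m^m$. Since
\[
\intO{|\vU_n|^{m-1}|J_n\vc B|}
\le\|\vc B\|_3\,\|\vU\|_\infty^{m/3-1}\,\|\vU_n\|_m^{2m/3},
\]
we get $|y'|\le m\big(\|\vc A\|_m+\|\vc B\|_3(1+\|\vU\|_\infty)\big)\,y$, with a factor
that is integrable in time. Apply Gronwall's lemma from a time at which $\vU\in Z$, and
let $n\to\infty$.

\item \emph{The limit.} Let $\Theta:\R\to(0,\infty)$ be smooth, constant near
$\pm\infty$, and equal to the identity near an interval containing $\ovr$ and the range
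of $r$. Put
\[
r_n=\Theta\big(\ovr+K_n(r-\ovr)\big),\qquad \vU_n=J_n\vU .
\]
For fixed $n$, the functions $r_n-\ovr$ and $\vU_n$ belong to $W^{1,1}(0,T;C^1)$ and have
the supports required in Theorem \ref{T1}. Both sides of \eqref{i6} are continuous in
this norm, so a mollification in time shows that \eqref{i6} holds for $r_n$, $\vU_n$.

For every $t$, we have $\vU_n\to\vU$ in $X$ and $r_n-\ovr\to r-\ovr$ in $Y$, with bounds
independent of $t$. In view of \eqref{hol} and the identity
\[
H(\vr|r_n)=H(\vr|\ovr)-(\vr-\ovr)\big(H'(r_n)-H'(\ovr)\big)+H(\ovr|r_n),
\]
the relative energies are uniformly bounded, and they converge at $t=0$ and at a.a.\
$\tau$.

For a.a.\ $t$, we have in addition \eqref{J} for $\vV=\vU$, and
\[
\vU_n\to\vU \text{ in } L^6,\qquad J_n\vc A\to\vc A \text{ in } X,\qquad
J_n\vc B\to\vc B \text{ in } Y.
\]
Also $\partial_tH'(r_n)\to\partial_tH'(r)$ and $\Grad H'(r_n)\to\Grad H'(r)$ in $Y$,
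because the factor $(H'\circ\Theta)'$ arising from differentiation is bounded and
converges in measure. By Step 1, the dissipation integral and each term of \eqref{i7}
converge for a.a.\ $t$. Here the terms containing $J_n\vc A$ and $\vc f$ use the first
bound in \eqref{hol}, the term with $\partial_tH'(r_n)$ uses the second, and those with
$J_n\vc B$ and $\vr\vu\cdot\Grad H'(r_n)$ use the third. The convective and pressure
terms converge by \eqref{J} and dominated convergence in $x$. All of them are bounded
by a constant multiple of
\[
1+\|\vc A\|_X+\|\vc f\|_X+\|\partial_tr\|_Y+\|\vc B\|_Y^2+\|r-\ovr\|_W^2
+\|\vU\|_Z^2+\|\Grad\vu\|_2^2\in L^1(0,T).
\]
Dominated convergence in $t$ completes the proof. \eProof
\end{enumerate}

\section{Applications}
\label{a}

We deduce weak-strong uniqueness under the no-slip condition, for bounded and unbounded
domains at once. The Gronwall scheme is that of \cite[Section 4]{FJN}. Lemma \ref{L1},
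a compact form of the convexity estimate used there, takes the place of the separate
estimates on three ranges of the density.

We keep the assumptions of Section \ref{p22}. Let $r$, $\vU$ be a strong solution in
the class
\begin{equation}\label{a1}
\begin{gathered}
0<\inf r\le\sup r<\infty,\qquad r-\ovr\in L^2(0,T;W),\\
\vU\in L^2(0,T;Z),\qquad \vc g:=r^{-1}\Div\tS(\Grad\vU)\in L^2(0,T;Y).
\end{gathered}
\end{equation}
Its equations read
\begin{equation}\label{a2}
\partial_tr=-\vU\cdot\Grad r-r\,\Div\vU,\qquad
\partial_t\vU=\big(\vc f-\vU\cdot\Grad\vU\big)+\big(\vc g-\Grad H'(r)\big).
\end{equation}
Hence Proposition \ref{P1} applies, with the two brackets as $\vc A$ and $\vc B$.

Put $\vw=\vu-\vU$. For a.a.\ $t$, the set $\{\vr<\ovr/2\}$ has finite measure, while
$\vu\in L^6$ and $\sqrt\vr\,\vu\in L^2$. Thus $\vw\in L^2\cap D_0^{1,2}=W^{1,2}_0$, and
integration by parts gives
\begin{gather*}
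-\intO{\tS(\Grad\vU):\Grad\vw}=\intO{r\vc g\cdot\vw},\\
\intO{\tS(\Grad\vw):\Grad\vw}=\mu\|\Grad\vw\|_2^2
+\big(\tfrac\mu3+\eta\big)\|\Div\vw\|_2^2 .
\end{gather*}
By \eqref{a2}, we have $(\partial_t+\vU\cdot\Grad)H'(r)=-p'(r)\Div\vU$. Substituting
this, the second equation in \eqref{a2}, and $\vu=\vU+\vw$ in \eqref{i7}, we obtain
\[
\mathcal R=-\intO{\Big(\vr(\vw\cdot\Grad\vU)\cdot\vw+p(\vr|r)\Div\vU
+(\vr-r)\,\vc g\cdot\vw\Big)}.
\]
Lemma \ref{L1} and H\"older's inequality yield
\[
\mathcal R\le c\|\Grad\vU\|_\infty\,\mathcal E
+c\big(\mathcal E^{1/2}\|\vc g\|_3+\mathcal E^{1/s}\|\vc g\|_q\big)\|\vw\|_6 .
\]
Since $\mathcal E$ is bounded and $s\le2$, we have
$\mathcal E^{1/s}\le c\,\mathcal E^{1/2}$. Using $\|\vw\|_6\le c\|\Grad\vw\|_2$ and
Young's inequality, we absorb $\Grad\vw$ in the left-hand side of \eqref{i6}:
\[
\mathcal E(\tau)\le\mathcal E(0)
+c\int_0^\tau\big(\|\Grad\vU\|_\infty+\|\vc g\|_Y^2\big)\,\mathcal E\dt
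\quad\text{for a.a. } \tau .
\]
If the initial data agree, Gronwall's lemma gives $\mathcal E=0$. Then $\vr=r>0$, and so
$\vu=\vU$. We summarize the outcome.

\begin{Theorem}\label{T2}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, or an unbounded domain with
uniformly Lipschitz boundary. Let $\ovr>0$, and assume \eqref{w1}, \eqref{w2}. If a
finite energy weak solution of \eqref{i1}--\eqref{i4} and a strong solution in the class
\eqref{a1} have the same initial data, then they coincide a.e.\ in $(0,T)\times\Omega$.
\end{Theorem}

\begin{Remark}
Theorem \ref{T2} contains Theorems 4.1 and 4.2 of \cite{FJN}. There, $r$ is bounded above
and away from zero, and $\Grad r,\Grad^2\vU\in L^2(0,T;L^2\cap L^\ell)$ for some
$\ell>\max\{3,3/(\gamma-1)\}$. This maximum is at least $q$, since
$6\gamma/(5\gamma-6)\le3/(\gamma-1)$ for $3/2<\gamma\le2$. The lower order bounds in
\eqref{a1} follow from Poincar\'e's inequality if $\Omega$ is bounded, and from the energy
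inequality imposed on the strong solution in \cite[Theorem 4.2]{FJN} otherwise. Sobolev's
embedding with $\ell>3$ then gives $\vU\in L^2(0,T;W^{1,\infty})$.
\end{Remark}

\end{document}
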